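\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\Phib}{\overline{\Phi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dx}{\,\mathrm{d}}

\title{FDR Inflation in All Pairwise Comparisons\\ of Correlated Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Yekutieli (2001) asked whether the Benjamini--Hochberg (BH) procedure controls the false discovery rate (FDR) over all pairwise comparisons of normal means. This paper gives a negative answer when the $k$ estimated means are allowed to be correlated. Control fails at \textit{every} nominal level $\alpha$, even if the correlation comes from a single common factor and is only of order $1/\log k$, so that the standard errors of all comparisons are asymptotically equal. The failure extends to paired $t$-tests, to the analysis of covariance with equal group sizes and one covariate, and to directional errors. Next, we determine the size of the inflation. For one-factor models approaching independence, and outcomes with many more than $k$ rejections, the worst-case FDR is $\alpha\sqrt{\log(1/\alpha)}/(4\sqrt{\pi})+O(\alpha)$. The constant is half of that for unstructured one-factor tests, a consequence of Mantel's theorem on triangle-free graphs. Finally, under an arbitrary covariance, pairwise comparisons have exactly the same worst-case FDR as general two-sided Gaussian tests. The case of exactly independent means is not settled here.
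\end{abstract}

{\bf Keywords:} False discovery rate, Benjamini--Hochberg procedure, pairwise comparisons, repeated measures, analysis of covariance, directional errors, Mantel's theorem.

\section{Introduction}\label{sec:intro}

The step-up procedure that Benjamini and Hochberg proposed in 1995 \cite{bh} is now a standard way to test many hypotheses at once. Given $m$ sorted $p$-values $p_{(1)}\le\cdots\le p_{(m)}$ and a level $0<\alpha<1$, the BH procedure rejects the hypotheses with the $R$ smallest $p$-values, where
\[
R=\max\{r: p_{(r)}\le \alpha r/m\}
\]
and $R=0$ if there is no such $r$. If $V$ of the rejected hypotheses are true, the false discovery proportion is $\fdp=V/\max\{R,1\}$, and $\fdr=\E\,\fdp$. The guarantee $\fdr\le\alpha$ holds for independent $p$-values \cite{bh} and under positive regression dependence \cite{by}.

One of the earliest uses of the procedure was to compare each of $k$ treatments with every other \cite{wjt,kch}. Here one observes $Y\sim\N(\mu,\Sigma)$ in $\mathbb{R}^k$ and tests the $m=\binom k2$ hypotheses $\mu_i=\mu_j$ by means of
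\[
Z_{ij}=\frac{Y_i-Y_j}{\sqrt{\operatorname{Var}(Y_i-Y_j)}},\qquad p_{ij}=p(|Z_{ij}|),\qquad p(c):=2\Phib(c).
\]
Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, and $\Phib=1-\Phi$. The positive dependence theorem does not cover these $p$-values, and Benjamini and Yekutieli \cite{by} listed FDR control for ``pairwise comparisons of normal means, either Studentized or not'' as an important open question.

The evidence so far has been favorable \cite{wjt,kch,yekutieli,lls}, but it centers on the one-way layout, in which the $Y_i$ are independent. The estimated means are correlated as soon as the treatments are measured on the same subjects or adjusted for a covariate. Recent counterexamples for two-sided Gaussian tests \cite{dobriban,lei} are not of pairwise form. They choose the mean and the factor loading of each statistic freely, whereas here the $\binom k2$ statistics are differences of only $k$ variables, and the true hypotheses form a union of cliques.

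This paper shows that FDR control for pairwise comparisons is lost under very small departures from the balanced one-way layout. We work with the model
\begin{equation}\label{eq:model}
Y_i=\mu_i+x_iW+\varepsilon_i,\qquad i=1,\ldots,k,
\end{equation}
where $W\sim\N(0,1)$ and $\varepsilon_1,\ldots,\varepsilon_k\sim\N(0,\frac12)$ are independent. The loadings $x_i$ are known, and $Z_{ij}$ uses the correct variance $1+(x_i-x_j)^2$. Thus every null $p$-value is exactly uniform. The choice $x=0$ is the balanced one-way layout, and
\[
\Delta:=\max_{i,j}|x_i-x_j|
\]
measures the departure from it. To state the main theorem, put
\[
L(a,w)=\e^{-a^2/2}\cosh(aw),\qquad \Gamma(w)=\max_{a\ge0}L(a,w),
\]
and
\begin{equation}\label{eq:ell}
\ell(\alpha)=\alpha\Phi(1)+\int_1^\infty\min\left\{1,\ \alpha\,\frac{1+\Gamma(w)}2\right\}\phi(w)\dx w .
\end{equation}
We write $\E[X;\mathcal{A}]$ for the expectation of $X$ times the indicator of an event $\mathcal{A}$.

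\begin{theorem}[Failure near independence]\label{thm:lower}
Fix $0<\alpha<1$ and $\nu>0$. There is a sequence of models \eqref{eq:model}, in which $\mu$ takes two distinct values and $\max_i|x_i|=O(1/\sqrt{\log k})$, such that the BH procedure at level $\alpha$ on all pairwise comparisons satisfies
\[
\liminf_{k\to\infty}\fdr\ \ge\ \liminf_{k\to\infty}\E\big[\fdp;\,R\ge k^{3/2}\big]\ \ge\ \ell(\alpha)-\nu .
\]
Moreover,
\begin{equation}\label{eq:ellbounds}
\ell(\alpha)>\alpha\qquad\text{and}\qquad \ell(\alpha)\ge\frac{\alpha\sqrt{\log(1/\alpha)}}{4\sqrt\pi}.
\end{equation}
\end{theorem}

By \eqref{eq:ellbounds}, the nominal level is exceeded for every $\alpha$, and no bound of the form $\fdr\le C\alpha$ holds with a universal constant $C$. In these examples the correlations between the $Y_i$ are $O(1/\log k)$, and the ratio of the largest standard error to the smallest is $1+O(1/\log k)$.

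The theorem is sharp in two respects on outcomes with many more than $k$ rejections, which is where its examples operate.

\begin{theorem}[Optimality]\label{thm:upper}
Fix $0<\alpha<1$ and let $r_k/k\to\infty$. Every sequence of models \eqref{eq:model} with $\Delta\to0$ and arbitrary means satisfies
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\E\big[\fdp;\,R\ge r_k\big]\le\frac{\alpha\sqrt{\log(1/\alpha)}}{4\sqrt\pi}+6\alpha .
\end{equation}
If $\Delta=o(1/\sqrt{\log k})$, the left-hand side is at most $\alpha$.
\end{theorem}

For unstructured two-sided tests with one common factor, the sharp constant is $1/(2\sqrt\pi)$ \cite{lei}. The additional factor $\frac12$ in \eqref{eq:upper} is combinatorial. A given large value of $W$ can strongly inflate only those comparisons for which $|x_i-x_j|$ is near one particular number. Three points on a line cannot all be at about the same nonzero distance from one another, so these comparisons form a triangle-free graph. They therefore make up at most about half of all pairs.

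\subsection{Application: paired $t$-tests and the analysis of covariance}\label{sec:appt}

Model \eqref{eq:model} arises in two standard designs with unknown variances. In a repeated measures design, $n$ subjects give independent normal vectors of $k$ responses, and each pair of treatments is compared by a paired $t$-test. In the analysis of covariance, one observes
\begin{equation}\label{eq:ancova}
y_{is}=\tau_i+\beta u_{is}+e_{is},\qquad i\le k,\ s\le n,
\end{equation}
with a fixed covariate $u_{is}$ and i.i.d.\ normal errors, and tests $\tau_i=\tau_j$ by the least squares $t$-statistic. The null $p$-values are exact in both designs.

\begin{corollary}\label{cor:t}
Fix $0<\alpha<1$ and $\nu>0$. In each of these two designs, there are finite $k,n$ and a choice of the parameters and covariate values for which the BH procedure on all pairwise comparisons has $\fdr>\ell(\alpha)-\nu$. The true standard errors of all comparisons can be taken to lie within a factor $1+\nu$ of one another.
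\end{corollary}

\subsection{Application: directional errors}\label{sec:appdir}

Williams, Jones and Tukey \cite{wjt} took the view that two means are never exactly equal, so that the relevant error is a rejection that reports the wrong sign of $\mu_i-\mu_j$. The \textit{directional FDR} is the expected proportion of such errors among the rejections. For independent normal statistics with nonzero means, the two-sided BH procedure keeps it at or below $\alpha/2$ \cite{by05}. This bound fails as well.

\begin{corollary}\label{cor:dir}
For every $0<\alpha<1$, model \eqref{eq:model} and both designs of Corollary~\ref{cor:t} have instances in which all $k$ means are distinct and the directional FDR exceeds $\alpha/2$.
\end{corollary}

\subsection{Overview of other contributions}

Section~\ref{sec:arbitrary} removes all restrictions on $\Sigma$. We show there that every two-sided Gaussian testing problem can be reproduced, in the limit, by all pairwise comparisons of suitably scaled means. Hence the two problems have the same worst-case FDR at each level.

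\subsection{Related work}\label{sec:related}

For the one-way layout, the BH procedure was examined by simulation in \cite{wjt,kch}, and Yekutieli \cite{yekutieli} studied pairwise comparisons as an instance of statistics that are not positively regression dependent. Liu, Leung and Shao \cite{lls} proved asymptotic control of the directional FDR for independent groups, under moment and growth conditions. We are not aware of an earlier example in which the FDR over all pairwise comparisons of normal means exceeds $\alpha$.

For general two-sided Gaussian tests, Dobriban \cite{dobriban} found a counterexample at $\alpha=0.01$. The closest work to ours is that of Lei \cite{lei}, who proved that the worst-case FDR is at least
\begin{equation}\label{eq:lei}
\ell_=(\alpha)=\alpha\Phi(1)+\int_1^\infty\min\{1,\alpha\Gamma(w)\}\phi(w)\dx w,
\end{equation}
and that this is sharp to first order, as $\alpha\to0$, for one-factor models. Since $\ell\ge(\alpha+\ell_=)/2$, his numerical value $\ell_=(0.05)\approx0.0629$ gives $\ell(0.05)>0.056$. Wei \cite{wei} extended the matching upper bound to several factors. Using the FDR-linking theorem of Su \cite{su}, he also obtained a bound of order $\alpha\log(1/\alpha)$ for every covariance. The factor-model bounds of \cite{lei,wei} assume that the statistics are independent given a small number of factors, so they do not yield Theorem~\ref{thm:upper}.

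Our lower bound uses two existing techniques. The first, from \cite{su}, is to fix the nulls and design the non-nulls so that the procedure stops where the null count is most inflated. The second, from \cite{lei}, is to combine small null loadings with large cutoffs, which produces the functions $L$ and $\Gamma$. The non-nulls here are different. Lei's are noiseless copies of the factor, whereas ours have vanishing loadings and must also be compared with one another. The observation that only one sign of the factor can be fully exploited appears in \cite{lei,wei}; we prove the version we need by a convexity argument. Describing the BH cutoff through a conditional law of large numbers is standard \cite{finner,sun}.

\section{FDR Inflation Near Independence}\label{sec:main}

We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in Section~\ref{sec:opt}. Both proofs use the following description of the procedure.

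For a cutoff $c\ge0$, let $N(c)$ be the number of pairs with $|Z_{ij}|\ge c$. Let $N_0(c)$ and $N_1(c)$ count the null and the non-null pairs among them. Put
\[
\widehat H(c)=\frac{\alpha N(c)}{m\,p(c)},\qquad H(c,w)=\E\big[\widehat H(c)\mid W=w\big],
\]
and define $\widehat H_0,\widehat H_1,H_0,H_1$ in the same way from $N_0$ and $N_1$. When $R\ge1$, define $\hat c$ by $p(\hat c)=\alpha R/m$. The maximality of $R$ gives $N(\hat c)=R$. If $\widehat H(c)\ge1$, then $r=N(c)$ is positive and satisfies $p_{(r)}\le p(c)\le\alpha r/m$, so that $R\ge r$ and $\hat c\le c$. Therefore,
\begin{equation}\label{eq:cutoff}
\hat c=\min\{c:\widehat H(c)\ge1\},\qquad \widehat H(\hat c)=1,\qquad \fdp=\widehat H_0(\hat c)=1-\widehat H_1(\hat c).
\end{equation}

The first lemma allows us to replace the counts by their conditional means, and the second evaluates those means. Both are proved in the Appendix.

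\begin{lemma}\label{lm:lln}
Let $r_k\le m$ and $r_k/k\to\infty$. Put $\gamma_k=(k/r_k)^{1/5}$ and define $c_k$ by $p(c_k)=\alpha r_k/m$. Given $W=w$, with probability $1-O(\gamma_k)$ uniformly in $\mu,x,w$,
\begin{equation}\label{eq:lln}
|\widehat H(c)-H(c,w)|\le\gamma_k\big(1+H(c,w)\big)\quad\text{for all }0\le c\le c_k,
\end{equation}
and the same holds with $(\widehat H_0,H_0)$ and $(\widehat H_1,H_1)$ in place of $(\widehat H,H)$.
\end{lemma}

\begin{lemma}\label{lm:tail}
Write $\rho_{ij}(c,w)=\P(|Z_{ij}|\ge c\mid W=w)/p(c)$.
\begin{enumerate}
\item[(a)] Fix real numbers $\theta,\beta,w$ and $A>0$. If $\mu_i-\mu_j=\eta\theta$ and $x_i-x_j=\eta\beta$, then, as $\eta\downarrow0$,
\[
\rho_{ij}(a/\eta,w)\to\e^{-a^2\beta^2/2}\cosh\big(a(\theta+\beta w)\big)\quad\text{uniformly in }a\in[0,A].
\]
\item[(b)] Fix $u>0$. If $\mu_i=\mu_j$ and $b_{ij}:=|x_i-x_j|/\sqrt{1+(x_i-x_j)^2}\to0$, then
\[
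\sup_{c\ge0,\ |w|\le u}\big|\rho_{ij}(c,w)-L(b_{ij}c,w)\big|\to0 .
\]
\end{enumerate}
\end{lemma}

\subsection{Proving the lower bound}\label{sec:lower}

The idea is as follows. Almost all treatments have mean zero, and their loadings are split evenly between $0$ and a small number $\eta$. By Lemma~\ref{lm:tail}, stopping at the cutoff $a/\eta$ gives an FDP close to $\alpha(1+L(a,W))/2$. This has mean $\alpha$ for each fixed $a$, but a larger mean if $a$ increases suitably with $W$. The remaining treatments serve as \textit{switches}. Switch $j$ forces the procedure to stop by the cutoff $a_j/\eta$ when $W$ is below a value $w_j$, and it has almost no effect when $W>w_j$. All switches share one mean. Comparisons between two switches are then true nulls, and they cannot produce an unwanted early crossing.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textit{Step 1: the target cutoffs.} For $w>1$, the function
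\[
\partial_a\log L(a,w)=w\tanh(aw)-a
\]
is strictly concave in $a>0$, vanishes at $a=0$ with slope $w^2-1>0$, and is negative for $a\ge w$. It therefore has a unique positive root $a^\star(w)<w$, and $\Gamma(w)=L(a^\star(w),w)>1$. The root is strictly increasing in $w$, because the displayed function is.

Choose $u>1$ and points $-u=w_{-1}<1=w_0<w_1<\cdots<w_J=u$. Put $a_j=a^\star(w_j)$ for $j\ge1$, choose $a_0\in(0,a_1)$, and write $A=a_J$. The function $L$ is uniformly continuous on compact sets and $L(0,w)=1$. By taking $u$ large, then the partition of $[1,u]$ fine, and then $a_0$ small, we can ensure that
\begin{equation}\label{eq:step}
\sum_{j=0}^J\int_{w_{j-1}}^{w_j}\min\left\{1,\ \alpha\,\frac{1+L(a_j,w)}2\right\}\phi(w)\dx w>\ell(\alpha)-\nu .
\end{equation}
These numbers remain fixed from now on.

\medskip
\textit{Step 2: the model.} For a large integer $M$, set
\[
M_j=\frac M{\sqrt{a_j}},\qquad \kappa_j=\exp\Big(-\frac{a_j^2M_j^2}2+a_jM_jw_j\Big),\qquad \kappa=\sum_{j=0}^J\kappa_j .
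\]
Then $\kappa\to0$ as $M\to\infty$. We take $M$ large enough that $\kappa<1/2$ and $M^2\ge(M_j+1)u$ for every $j$. Let $\eta=2A/\sqrt{\log k}$. For each $0\le j\le J$, give $\lfloor\kappa_jk\rfloor$ treatments the mean $\eta M^2$ and the loading $-\eta M_j$. Give all other treatments the mean $0$, and split them as evenly as possible between the loadings $0$ and $\eta$. For fixed $M$ and large $k$, the vector $\mu$ takes two values and $\max_i|x_i|=O(1/\sqrt{\log k})$.

Fix $M$ and $w$, and let $k\to\infty$. There are finitely many types of pairs. By Lemma~\ref{lm:tail}(a), $H_0(a/\eta,w)$ and $H_1(a/\eta,w)$ converge uniformly in $a\in[0,A]$ to the bounded functions
\begin{align}
h_0(a,w)&=\alpha(1-\kappa)^2\,\frac{1+L(a,w)}2+\alpha\sum_{j,l}\kappa_j\kappa_l\,L\big(a|M_j-M_l|,w\big),\label{eq:h0}\\
h_1(a,w)&=\alpha(1-\kappa)\sum_{j}\kappa_j\sum_{\beta\in\{M_j,\,M_j+1\}}\e^{-a^2\beta^2/2}\cosh\big(a(M^2-\beta w)\big).\label{eq:h1}
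\end{align}
Apply Lemma~\ref{lm:lln} with $r_k=k^{3/2}$. Since $p(A/\eta)=k^{-1/8+o(1)}$, we have $A/\eta\le c_k$ for large $k$. Hence, given $W=w$,
\begin{equation}\label{eq:unif}
\sup_{0\le a\le A}\big|\widehat H_s(a/\eta)-h_s(a,w)\big|\to0\quad\text{in probability},\qquad s=0,1 .
\end{equation}

\medskip
\textit{Step 3: the switches.} Let $|w|\le u$ and $0\le a\le A$. Since $M^2=a_lM_l^2$, we have
\[
\kappa_l\exp\Big(-\frac{a^2M_l^2}2+a(M^2-M_lw)\Big)=\e^{E_l(a,w)},
\]
where
\[
E_l(a,w)=a_lM_l(w_l-w)-M_l(a-a_l)w-\frac{M_l^2(a-a_l)^2}2 .
\]
Replacing $M_l$ by $M_l+1$ inside the exponential on the left, with $\kappa_l$ unchanged, raises the exponent by at most $Au$. The arguments of $\cosh$ in \eqref{eq:h1} are nonnegative, and $\e^y/2\le\cosh y\le\e^y$ for $y\ge0$. Therefore,
\begin{equation}\label{eq:sandwich}
\frac\alpha4\sum_{l}\e^{E_l(a,w)}\le h_1(a,w)\le(1+\e^{Au})\sum_l\e^{E_l(a,w)} .
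\end{equation}

Now fix $j$, a point $w\in(w_{j-1},w_j)$, and $\delta\in(0,a_0)$. We claim that, as $M\to\infty$,
\begin{equation}\label{eq:switch}
h_1(a_j,w)\to\infty\qquad\text{and}\qquad\sup_{0\le a\le a_j-\delta}h_1(a,w)\to0 .
\end{equation}
The first limit holds because $E_j(a_j,w)=a_jM_j(w_j-w)\to\infty$. For the second, consider each term of \eqref{eq:sandwich}. If $l<j$, then $w_l<w$, and maximizing the quadratic in $a$ gives
\[
E_l(a,w)\le a_lM_l(w_l-w)+w^2/2\to-\infty .
\]
If $l\ge j$ and $a\le a_j-\delta$, then $|a-a_l|\ge\delta$, so that
\[
E_l(a,w)\le3AuM_l-\delta^2M_l^2/2\to-\infty .
\]
This proves \eqref{eq:switch}.

\medskip
\textit{Step 4: the FDP.} Keep $j,w,\delta$ fixed and take $M$ so large that $h_1(a_j,w)>1$. Condition on $W=w$. By \eqref{eq:cutoff} and \eqref{eq:unif}, with probability tending to one we have $\hat c\le a_j/\eta\le c_k$, and in particular $R\ge k^{3/2}$. If $\eta\hat c\le a_j-\delta$, we use $\fdp=1-\widehat H_1(\hat c)$. Otherwise we use $\fdp=\widehat H_0(\hat c)$. Together with \eqref{eq:unif}, this gives
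\[
\liminf_{k\to\infty}\E\big[\fdp;R\ge k^{3/2}\mid W=w\big]
\ge\min\Big\{1-\sup_{a\le a_j-\delta}h_1(a,w),\ \inf_{a_j-\delta\le a\le a_j}h_0(a,w)\Big\}.
\]
Let $M\to\infty$ and then $\delta\to0$. By \eqref{eq:h0} and \eqref{eq:switch},
\[
\liminf_{M\to\infty}\liminf_{k\to\infty}\E\big[\fdp;R\ge k^{3/2}\mid W=w\big]\ge\min\left\{1,\ \alpha\,\frac{1+L(a_j,w)}2\right\}.
\]
Integrate over $w$ and apply Fatou's lemma twice. By \eqref{eq:step}, any sufficiently large fixed $M$ yields the required sequence of models.

\medskip
\textit{Step 5: the bounds on $\ell$.} The minimum in \eqref{eq:ell} exceeds $\alpha$ for every $w>1$, since $\Gamma(w)>1$ and $\alpha<1$. Thus $\ell(\alpha)>\alpha$. Next, $\Gamma(w)\ge L(w,w)\ge\e^{w^2/2}/2$. With $v=\sqrt{2\log(1/\alpha)}$, the integrand in \eqref{eq:ell} is therefore at least $\alpha\phi(0)/4$ for $1\le w\le v$. Since $\Phi(1)>\phi(0)/4$, we get
\[
\ell(\alpha)\ge\alpha\Phi(1)+\frac{\alpha\phi(0)}4\max\{v-1,0\}\ge\frac{\alpha\phi(0)v}4=\frac{\alpha\sqrt{\log(1/\alpha)}}{4\sqrt\pi}.\qedhere
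\]
\end{proof}

\subsection{Optimality}\label{sec:opt}

The construction above exploits one sign of $W$ and half of the null pairs. We now show that, to first order, no model can do better in either respect. We use Mantel's theorem \cite{mantel}: a graph on $k$ vertices with no triangle has at most $k^2/4$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $r_k\le m$, since otherwise the event $R\ge r_k$ is empty. Fix $u>0$. Hold $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_k)$ fixed, and regard $R$, $\hat c$ and the FDP as functions of the value $w$ of $W$. Let $D$ be the set of $w\in[-u,u]$ at which $R\ge r_k$ and all the inequalities of Lemma~\ref{lm:lln} hold. That lemma gives
\begin{equation}\label{eq:reduce}
\E[\fdp;R\ge r_k]\le\P(|W|>u)+\E\int_D\fdp(w)\,\phi(w)\dx w+o(1).
\end{equation}
All $o(1)$ terms below are uniform in $\varepsilon$, in the cutoff, and in the points of $[-u,u]$ involved.

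Define
\[
\Lambda(c,w)=\frac1m\sum_{i<j:\ \mu_i=\mu_j}L(b_{ij}c,w).
\]
By Lemma~\ref{lm:tail}(b), $H_0=\alpha\Lambda+o(1)$. For $w\in D$ we have $\hat c(w)\le c_k$, so \eqref{eq:cutoff} and \eqref{eq:lln} imply
\begin{equation}\label{eq:onD}
\sup_{c\le\hat c(w)}H(c,w)\le1+o(1),\qquad H(\hat c(w),w)=1+o(1),
\end{equation}
and
\begin{equation}\label{eq:fdpD}
\fdp(w)=\alpha\Lambda(\hat c(w),w)+o(1).
\end{equation}

Suppose first that $\Delta=o(1/\sqrt{\log k})$. As $c_k=O(\sqrt{\log k})$ and $b_{ij}\le\Delta$, we have $\Lambda(\hat c(w),w)\le1+o(1)$ on $D$. Letting $k\to\infty$ and then $u\to\infty$ in \eqref{eq:reduce} proves the last assertion of the theorem.

For \eqref{eq:upper}, take $u=\sqrt{2\log(1/\alpha)}$, so that $\P(|W|>u)\le\alpha$. Put
\[
G=\{w\in D:\Lambda(\hat c(w),w)\ge2\}.
\]
Every $w\in G$ has $|w|>1$, because $\cosh(y)\le\e^{y^2/2}$ gives $L(a,w)\le1$ for $|w|\le1$. Also, for $a\ge0$,
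\[
\phi(w)L(a,w)=\tfrac12\phi(|w|-a)+\tfrac12\phi(|w|+a)\le\tfrac12\phi(|w|-a)+\tfrac12\phi(w).
\]
Consequently,
\begin{equation}\label{eq:split}
\int_D\Lambda(\hat c(w),w)\phi(w)\dx w\le\frac52+\frac12\int_GS(w)\dx w,
\qquad S(w):=\frac1m\sum_{i<j}\phi\big(|w|-b_{ij}\hat c(w)\big).
\end{equation}

\medskip
\textit{Step 1: a restriction on the cutoff.} We claim that, for large $k$, there are no points $w_-,w,w_+\in G$ with
\begin{equation}\label{eq:valley}
w_-\le w-1,\qquad w_+\ge w+1,\qquad \min\{\hat c(w_-),\hat c(w_+)\}\ge\hat c(w).
\end{equation}
Suppose that such points exist. Put $c=\hat c(w)$ and write $w=tw_-+(1-t)w_+$. For a function $f$ of the factor value, let $f^\ast=tf(w_-)+(1-t)f(w_+)$ be the height of its chord at $w$. By \eqref{eq:onD},
\begin{equation}\label{eq:chord}
H(c,\cdot)^\ast\le1+o(1)\qquad\text{and}\qquad H(c,w)=1+o(1).
\end{equation}

The function $H_1(c,\cdot)$ is a positive combination of functions $f=\Phib\circ y$, where $y$ is affine with slope at most $\Delta$ in absolute value; see \eqref{eq:cond}. If $y\ge0$ on $[-u,u]$, then $f$ is convex there. If not, then $y\le2u\Delta$ on that interval, so $f\ge1/3$ there for large $k$, and $f$ varies by at most $2u\Delta$. In both cases $f(w)\le(1+o(1))f^\ast$. Since $H_1\le H$, it follows that $H_1(c,w)\le H_1(c,\cdot)^\ast+o(1)$. Combining this with \eqref{eq:chord} and $H-H_1=\alpha\Lambda+o(1)$ gives
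\begin{equation}\label{eq:nogap}
\Lambda(c,\cdot)^\ast-\Lambda(c,w)\le o(1).
\end{equation}

On the other hand, $L(a,\cdot)$ is convex and $[w-1,w+1]\subset[w_-,w_+]$. Thus
\[
L(a,\cdot)^\ast\ge\frac{L(a,w-1)+L(a,w+1)}2=L(a,w)\cosh a .
\]
A pair with $b_{ij}c\le1/(2u)$ has $L(b_{ij}c,w)\le\cosh(1/2)<3/2$. As $\Lambda(c,w)\ge2$, the remaining null pairs contribute at least $1/2$ to $\Lambda(c,w)$. Hence
\[
\Lambda(c,\cdot)^\ast-\Lambda(c,w)\ge\frac12\Big(\cosh\frac1{2u}-1\Big),
\]
which contradicts \eqref{eq:nogap} for large $k$. This proves the claim.

\medskip
\textit{Step 2: one sign contributes a bounded amount.} Suppose $G$ is nonempty. The cutoff takes finitely many values, so some $w^\star\in G$ maximizes $\hat c$ over $G$. We assume $w^\star>0$, the other case being symmetric. Let $w,w'\in G$ be negative with $|w'|\ge|w|+1$. Step 1, with $w_-=w'$ and $w_+=w^\star$, shows that $\hat c(w')<\hat c(w)$. For every $b\ge0$, therefore,
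\[
\big(|w'|-b\,\hat c(w')\big)-\big(|w|-b\,\hat c(w)\big)\ge1 .
\]
The sum of $\phi$ over any set of points that are at least one apart is at most $1+2\phi(0)<2$. Writing $|w|=t+n$ with $t\in[0,1)$ and $n$ an integer, summing over $n$ and then integrating over $t$, we obtain
\begin{equation}\label{eq:neg}
\int_{G\cap(-\infty,0)}S(w)\dx w\le2 .
\end{equation}

\medskip
\textit{Step 3: the other sign uses at most half of the pairs.} Fix $w\in G$ with $w>0$ and write $c=\hat c(w)$. Join $i$ and $j$ by an edge if $|b_{ij}c-w|<w/4$. Every edge satisfies
\[
\frac{3w}4<c\,|x_i-x_j|<\frac{5w}4\sqrt{1+\Delta^2}.
\]
Among the three distances between three real numbers, one is the sum of the other two. The graph therefore has no triangle once $\sqrt{1+\Delta^2}\le6/5$. By Mantel's theorem it has at most $k^2/4=(\frac12+o(1))m$ edges. Each term of $S(w)$ is at most $\phi(0)$ for an edge and at most $\phi(w/4)$ for a non-edge. Hence
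\begin{equation}\label{eq:pos}
\int_{G\cap(0,\infty)}S(w)\dx w\le\frac{u\phi(0)}2+\int_0^\infty\phi(w/4)\dx w+o(1)=\frac{u\phi(0)}2+2+o(1).
\end{equation}

By \eqref{eq:neg} and \eqref{eq:pos}, the left-hand side of \eqref{eq:split} is at most $u\phi(0)/4+9/2+o(1)$. Now \eqref{eq:reduce} and \eqref{eq:fdpD} give
\[
\limsup_{k\to\infty}\E[\fdp;R\ge r_k]\le\alpha+\alpha\Big(\frac{u\phi(0)}4+\frac92\Big)\le\frac{\alpha\sqrt{\log(1/\alpha)}}{4\sqrt\pi}+6\alpha .\qedhere
\]
\end{proof}

\section{Studentized and Directional Comparisons}\label{sec:cor}

This section derives the two corollaries from the following continuity property. For fixed $m$, the BH rejection set is a locally constant function of the $p$-values, except where some $p$-value equals a critical value $\alpha r/m$. Suppose that a vector of $p$-values converges in distribution to one with continuous marginals, and that the set of true nulls stays the same. Then the FDR converges, by the continuous mapping theorem and the bound $\fdp\le1$.

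\begin{proof}[Proof of Corollary~\ref{cor:t}]
By Theorem~\ref{thm:lower}, we can fix $k,\mu,x$ with $\fdr>\ell(\alpha)-\nu$ and $\sqrt{1+\Delta^2}<1+\nu$. Let $\Sigma=\frac12I+xx^\top$.

For repeated measures, let the $n$ subjects have the distribution $\N(\mu/\sqrt n,\Sigma)$. An additive subject effect may be included, since it cancels in every difference. Then $\sqrt n$ times the sample mean has the law of $Y$, and the sample variance of each difference converges in probability to its true value as $n\to\infty$.

In \eqref{eq:ancova}, take $\tau=\mu/\sqrt n$ and error variance $\frac12$. Choose the covariate to have a within-group sum of squares $Q>0$ and group averages $\bar u_i=x_i\sqrt{2Q/n}$. The least squares estimates are $\hat\tau_i=\bar y_i-\hat\beta\bar u_i$, where $\hat\beta$ has variance $1/(2Q)$ and is independent of the group means. Thus $\sqrt n\,\hat\tau$ is normal with mean $\mu$ and covariance $\frac12(I+n\bar u\bar u^\top/Q)=\Sigma$. The residual variance estimate converges in probability to $\frac12$.

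In both designs the degrees of freedom tend to infinity with $n$. By Slutsky's theorem, the $p$-values converge jointly in distribution to those of model \eqref{eq:model}. The continuity property shows that every sufficiently large $n$ works.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
Fix a finite instance with $\fdr>\alpha$. Consider the two perturbations that add $\delta i$ or $-\delta i$ to the $i$th mean. For small $\delta>0$, the means are distinct under each. Couple all the models through the same noise. Almost surely, for all small enough $\delta$, both perturbed models make the same rejections with the same signs as the original one. A rejected pair that was originally tied then has the wrong sign under exactly one of the two perturbations. By Fatou's lemma, the sum of the two directional FDRs has lower limit at least $\fdr>\alpha$ as $\delta\to0$. For small $\delta$, one of them exceeds $\alpha/2$.
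\end{proof}

\section{Pairwise Comparisons Under Arbitrary Covariance}\label{sec:arbitrary}

Let $B_{\rm pair}(\alpha)$ be the supremum of the FDR for all pairwise comparisons, taken over $k$, $\mu$ and positive definite $\Sigma$. Let $B(\alpha)$ be the supremum of the FDR for two-sided tests of $\E X_g=0$, taken over all Gaussian vectors $(X_1,\ldots,X_n)$ with unit variances and all $n$.

\begin{theorem}\label{thm:universal}
For every $0<\alpha<1$, we have $B_{\rm pair}(\alpha)=B(\alpha)$.
\end{theorem}

Lei \cite{lei} proved $B(\alpha)\ge\ell_=(\alpha)$, with $\ell_=$ as in \eqref{eq:lei}. Wei \cite{wei} proved $B(\alpha)\le\e\alpha\log(1/\alpha)$ for $\alpha\le1/\e$. By Theorem~\ref{thm:universal}, both bounds hold for $B_{\rm pair}$. Moreover, a reduction of the nominal level protects all pairwise comparisons under every covariance if and only if it protects all two-sided Gaussian tests.

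\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The $Z_{ij}$ are jointly Gaussian with unit variances, so $B_{\rm pair}\le B$. For the converse, fix a Gaussian vector $(X_1,\ldots,X_n)$ with unit variances and means $\theta_g$, ordered so that the nonzero means come first. Write $P_g=p(|X_g|)$.

Call the pairs $(i,j)$ with $j>i$ the $i$th row. Each row contains at most a fraction $2/k$ of all pairs. We can therefore choose a nondecreasing map $g:\{1,\ldots,k\}\to\{1,\ldots,n\}$ such that, for each $h$, the total number $m_h$ of pairs in the rows with $g(i)=h$ satisfies $m_h/m\to1/n$ as $k\to\infty$. With independent standard normal variables $\xi_i$, put
\[
Y_i=\delta^i\big(X_{g(i)}+\delta\xi_i\big),\qquad i=1,\ldots,k .
\]
This vector has a positive definite covariance for $\delta>0$.

Fix $k$ and $i<j$. If $\theta_{g(i)}=0$, then $\theta_{g(j)}=0$ by our ordering, and the pair is null. If $\theta_{g(i)}\ne0$, the pair is non-null for all small $\delta$. In both cases, $Z_{ij}\to X_{g(i)}$ almost surely as $\delta\to0$. By the continuity property of Section~\ref{sec:cor}, the FDR converges to that of the list in which each $P_h$, with its null status, is repeated $m_h$ times.

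On this list, the BH procedure rejects all copies of the $P_h$ with $h\in T$, where $T$ is the largest subset of $\{1,\ldots,n\}$ such that
\[
P_h\le\alpha\sum_{l\in T}\frac{m_l}m\quad\text{for all }h\in T .
\]
Almost surely, no $P_h$ is a multiple of $\alpha/n$. Hence, for all large $k$, the set $T$ is the BH rejection set of $(P_1,\ldots,P_n)$, and the FDP converges to that of the original problem. Bounded convergence shows that $B_{\rm pair}(\alpha)$ is at least the FDR of the original problem.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the pairwise structure does not by itself protect the BH procedure. Correlations of order $1/\log k$ between the estimated means are enough to exceed every nominal level, and the ratio of the FDR to the level is unbounded. Near the balanced one-way layout, the structure halves the leading constant of the inflation. Under an arbitrary covariance, it has no effect on the worst case.

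These are worst-case results. The examples of Theorem~\ref{thm:lower} require a very large $k$ and an alignment between the means and the loadings. It would be useful to know the smallest $k$ at which a conventional level can be exceeded. It would also be useful to remove the restriction $R\ge r_k$ from Theorem~\ref{thm:upper}. With $O(k)$ rejections, a single treatment can account for most of them, and Lemma~\ref{lm:lln} no longer applies.

The same regime is the obstacle for exactly independent means. The proof of Lemma~\ref{lm:lln} applies to any independent $Y_i$, whatever their variances, and then gives $\limsup_k\E[\fdp;R\ge r_k]\le\alpha$. Our method thus cannot produce a counterexample there, and the following part of the question in \cite{by} is not answered by this paper.

\medskip
\noindent{\bf Open Problem.} {\em Does the BH procedure satisfy $\fdr\le\alpha$ for all pairwise comparisons of independent normal means, for every $k$ and every choice of variances?}

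\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lm:lln}}

All probabilities are conditional on $W=w$. Let $N(c)$ count the exceedances in any fixed nonempty set of pairs, and let $n(c)=\E N(c)$. The function $n$ is continuous and strictly decreasing to zero, and $N(0)=n(0)$. The $Y_i$ are conditionally independent. The indicator of a pair is therefore uncorrelated with those of all disjoint pairs, which leaves at most $2k-3$ pairs, itself included. Its covariance with any indicator is at most its own mean. Hence
\[
\operatorname{Var}N(c)\le2k\,n(c).
\]

Take $k$ large enough that $\gamma:=\gamma_k/3\le1/3$, and put $s_j=\gamma r_k(1+\gamma)^j$ for $j\ge0$. Consider the grid consisting of $c=0$ and the cutoffs at which $n(c)=s_j$ for some $j$. By Chebyshev's inequality, $|N(c)-n(c)|\le\gamma\,n(c)$ at every grid point, except with probability at most
\[
\sum_{j\ge0}\frac{2k}{\gamma^2s_j}=\frac{2k(1+\gamma)}{\gamma^4r_k}=O(\gamma_k).
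\]
Suppose that all these inequalities hold. If $n(c)\ge s_0$, monotonicity between neighboring grid points gives
\[
\frac{1-\gamma}{1+\gamma}\,n(c)\le N(c)\le(1+\gamma)^2n(c).
\]
If $n(c)<s_0$, then both $N(c)$ and $n(c)$ lie in $[0,(1+\gamma)s_0]$. In either case,
\[
|N(c)-n(c)|\le\gamma_k\big(r_k+n(c)\big).
\]
Divide by $m\,p(c)/\alpha$, which is at least $r_k$ for $c\le c_k$. This gives \eqref{eq:lln}. Applying the argument to all pairs, the null pairs and the non-null pairs completes the proof. \qed

\subsection{Proof of Lemma~\ref{lm:tail}}

Let $\lambda=\phi/\Phib$ be the normal hazard function. The mean excess $\lambda(y)-y$ is positive and decreasing. It is less than $2$ at $y=-1$ and less than $1$ at $y=0$.

\medskip
(a) For $c\ge0$ and $|h|\le1$, these facts give
\begin{equation}\label{eq:mills}
\left|\log\frac{\Phib(c-h)}{\Phib(c)}-hc\right|=\left|\int_{c-h}^c(\lambda(y)-c)\dx y\right|\le3|h| .
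\end{equation}
Write $d=x_i-x_j$. Given $W=w$, the difference $Y_i-Y_j$ is normal with mean $\mu_i-\mu_j+dw$ and variance one. Thus
\begin{equation}\label{eq:cond}
\begin{gathered}
\P(|Z_{ij}|\ge c\mid W=w)=\Phib(c-h_+)+\Phib(c-h_-),\\
h_\pm=\pm(\mu_i-\mu_j+dw)-c\big(\sqrt{1+d^2}-1\big).
\end{gathered}
\end{equation}
Under the assumptions of (a), with $c=a/\eta$, we have uniformly in $a\in[0,A]$
\[
h_\pm=O(\eta),\qquad h_\pm c=\pm a(\theta+\beta w)-\frac{a^2\beta^2}2+O(\eta^2).
\]
Dividing \eqref{eq:cond} by $p(c)=2\Phib(c)$ and using \eqref{eq:mills} proves (a).

\medskip
(b) We exchange the roles of the factor and the statistic, as in \cite{lei,wei}. Write $b=b_{ij}$ and $s=\sqrt{1-b^2}$. For a suitable choice of sign, $Z=\pm Z_{ij}$ and $W$ are standard bivariate normal with correlation $b$. By Bayes' rule, $\phi(w)\rho_{ij}(c,w)$ is the density of $W$ given $|Z|\ge c$. Hence
\[
\phi(w)\rho_{ij}(c,w)=\E\left[\frac1s\,\phi\Big(\frac{w-bZ}s\Big)\ \Big|\ |Z|\ge c\right].
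\]
As $b\to0$, the function $s^{-1}\phi(\cdot/s)$ converges to $\phi$ uniformly on the real line. Moreover, $\phi$ is $1$-Lipschitz and
\[
\E\big[\,|Z|-c\ \big|\ |Z|\ge c\,\big]=\lambda(c)-c<1 .
\]
Replacing $s$ by $1$ and then $Z$ by $c\operatorname{sign}(Z)$ therefore changes the expectation by $o(1)$, uniformly in $c$ and $w$. The result is
\[
\tfrac12\phi(w-bc)+\tfrac12\phi(w+bc)=\phi(w)L(bc,w).
\]
Since $\phi(w)\ge\phi(u)$ for $|w|\le u$, dividing by $\phi(w)$ proves (b). \qed

\end{document}
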